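\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,bm,a4}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremKM}{Theorem KM}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}

\title[Restricted denominators on manifolds]{Diophantine approximation on manifolds with restricted denominators: a Khintchine theorem without monotonicity}
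\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Khintchine's theorem, with an asymptotic formula for the number of solutions, on every smooth non-degenerate submanifold of $\R^n$, $n\ge3$, along any sequence of denominators satisfying $q_{m+1}-q_m\gg q_m^{3/4}$. The approximating function is arbitrary and the inhomogeneous shift may vary with the denominator. This covers all polynomial sequences of degree at least four, whatever the dimension and codimension of the manifold. Under a mild geometric condition the exponent $3/4$ improves to $1/2$, which admits the squares. Planar curves are treated under an additional condition on common divisors.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this paper is to determine how well a typical point of a smooth non-degenerate manifold can be approximated by rational points whose denominators belong to a prescribed sequence, such as the fourth powers.

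For $\vv y\in\R^n$ let $\|\vv y\|$ be the distance from $\vv y$ to $\Z^n$ in the supremum norm. If $\psi$ is monotonic, Khintchine's theorem says that $\|q\vv y\|<\psi(q)$ has infinitely many solutions for almost all or almost no $\vv y$ according as $\sum\psi(q)^n$ diverges or converges. The same is now known on every non-degenerate manifold. Planar curves were treated in \cite{BDV,VV}. In higher dimensions the divergence case was proved by Beresnevich \cite{B} for analytic manifolds, by Beresnevich, Vaughan, Velani and Zorin \cite{BVVZ2} for curves and by Beresnevich and Datta \cite{BD} in general. The convergence case is due to Beresnevich and Yang \cite{BY}, and a weighted version appears in \cite{BDY}.

All of these results average over a full range of denominators, and so they need monotonicity. In $\R^n$ itself, for $n\ge2$, Gallagher \cite{G} showed that monotonicity is superfluous. Thus one may restrict the denominators to any set. It is natural to expect the same on non-degenerate manifolds. We confirm this for all sequences obeying a polynomial gap condition that does not depend on the manifold.

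We first fix the terminology. Throughout, \emph{smooth} means $C^\infty$. A smooth function or differential form is \emph{flat} at a point if its Taylor series there is zero. Given a smooth map $\vv f:\cU\to\R^n$ on an open set $\cU\subset\R^d$ and $a\in\R^n$, we write
$$
f_a:=a\cdot\vv f\,.
$$
The map $\vv f$ is \emph{non-degenerate} at $x$ if $df_a$ is not flat at $x$ for any $a\ne0$. Equivalently, for some $l$ the partial derivatives of $\vv f$ at $x$ of orders $1,\dots,l$ span $\R^n$. A manifold is non-degenerate if its local parameterisations are non-degenerate almost everywhere. On a manifold, `almost every' refers to the induced Lebesgue measure.

\subsection{Results for arbitrary non-degenerate manifolds}

Let $(q_m)$ be a strictly increasing sequence of positive integers. Given $\psi:\N\to[0,\frac12]$ and points $\bm\theta_m\in\R^n$, put
$$
R(X,\vv y):=\#\big\{m\le X:\|q_m\vv y-\bm\theta_m\|<\psi(m)\big\},\qquad
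\Psi(X):=\sum_{m\le X}(2\psi(m))^n\,.
$$
We say that $\cM\subset\R^n$ \emph{obeys the Khintchine law along} $(q_m)$ if, for every choice of $\psi$ and $(\bm\theta_m)$, almost every $\vv y\in\cM$ satisfies
\begin{equation}\label{law}
\begin{cases}
R(X,\vv y)=O_{\vv y}(1)&\text{if }\sum\psi(m)^n<\infty,\\[1ex]
R(X,\vv y)\sim\Psi(X)\ \text{ as }X\to\infty&\text{if }\sum\psi(m)^n=\infty.
\end{cases}
\end{equation}
No monotonicity is assumed and $\psi$ may vanish, so the law passes to subsequences. Our main result is as follows.

\begin{theorem}\label{t1}
Let $n\ge2$ and suppose that
\begin{equation}\label{gap1}
q_{m+1}-q_m\gg q_m^{3/4}\,.
\end{equation}
If $n=2$, suppose also that
\begin{equation}\label{gcd}
\sup_m\ \sum_{m'\le m}\frac{\gcd(q_m,q_{m'})^2}{q_m^2}<\infty\,.
\end{equation}
Then every smooth non-degenerate submanifold of $\R^n$ obeys the Khintchine law along $(q_m)$.
\end{theorem}

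For $q_m=m^k$ the sum in \eqref{gcd} is at most $\sum_{b}b^{1-2k}$. We therefore obtain the following statement.

\begin{corollary}\label{c1}
Every smooth non-degenerate submanifold of $\R^n$, $n\ge2$, obeys the Khintchine law along the $k$-th powers for each $k\ge4$. If $n\ge3$, the same is true along every increasing sequence of positive integers given by a polynomial of degree at least four.
\end{corollary}

For example, for any $n\ge2$ and any $\psi$, the system
$$
\max\big\{\|m^4x\|,\|m^4x^2\|,\dots,\|m^4x^n\|\big\}<\psi(m)
$$
has infinitely many solutions for almost all real $x$ if and only if $\sum\psi(m)^n=\infty$. This remains true if $m$ is required to be prime in both the system and the sum.

\begin{remark}
Restricted denominators on manifolds were studied by Beresnevich, Vaughan, Velani and Zorin \cite{BVVZ1}, who proved convergence results under curvature conditions, notably along lacunary sequences. Simmons \cite{Sim} removed monotonicity in the convergence case for further classes of curved manifolds. An asymptotic formula for the number of solutions was obtained by Dodson, Rynne and Vickers \cite{DRV} for certain curved manifolds of large dimension. Theorem~\ref{t1} includes the divergence case and requires nothing of a smooth manifold beyond non-degeneracy.
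\end{remark}

\begin{remark}\label{r:fourier}
Asymptotic formulae like \eqref{law} are known for measures with decaying Fourier transform along sufficiently sparse sequences; see Pollington, Velani, Zafeiropoulos and Zorin \cite{PVZZ} and, in higher dimensions, Tan and Zhou \cite{TZ}. In that approach the sparsity needed depends on the rate of decay. For a smooth measure on a curve in $\R^n$ the rate is no better than $|\xi|^{-1/n}$, and inserting this into a second moment calculation calls for $q_m$ to grow roughly like $m^{2n}$. In Theorem~\ref{t1} the growth $m^4$ suffices for every $n$.
\end{remark}

\subsection{Squares and other denser sequences}

Call $\vv f$ \emph{doubly non-degenerate} at $x$ if it is non-degenerate at $x$ and every subspace $W\subset\R^n$ with $\dim W>n/2$ contains vectors $a,b$ such that $df_a\wedge df_b$ is not flat at $x$. The notion extends to manifolds as before. For a connected analytic non-degenerate manifold it says that no linear map of rank greater than $n/2$ collapses the manifold to a curve.

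\begin{theorem}\label{t2}
Let $n\ge3$ and suppose that $q_{m+1}-q_m\gg q_m^{1/2}$. Then every smooth doubly non-degenerate submanifold of $\R^n$ obeys the Khintchine law along $(q_m)$. In particular, this holds along the squares, and along every increasing sequence of positive integers given by a non-linear polynomial.
\end{theorem}

\begin{remark}
By a dimension count, every non-degenerate manifold of dimension $d\ge n/2+1$ is doubly non-degenerate. So is every surface in $\R^3$ with non-zero Gaussian curvature, since its Gauss map is a local diffeomorphism. There are also examples of arbitrarily large codimension. Let $\vv f$ consist of all monomials of degrees $1,\dots,l$ in $d\ge2$ variables. If $df_a\wedge df_b=0$ for all $a,b\in W$, then restriction to a generic line is injective on $\{df_a:a\in W\}$, whence $\dim W\le l\le n/2$.
\end{remark}

\begin{remark}
We do not prove the full analogue of Gallagher's theorem, which corresponds to $q_m=m$. Nor do we prove the Khintchine law along the squares or cubes on curves. Our argument makes no use of cancellation between different stationary points, and such cancellation appears to be necessary in order to lower the exponent in \eqref{gap1}.
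\end{remark}

The proofs rest on a second moment estimate. As in \cite{BY}, we discard a small part of the manifold by quantitative non-divergence. As in the work of Schindler, Srivastava and Technau \cite{SST}, we do so with a smooth weight and then integrate by parts. What survives are the \emph{resonances}, that is, the points where $q\nabla f_h$ is close to $q'\nabla f_{h'}$ for two denominators $q,q'$ and two integer vectors $h,h'$.

The new step is the treatment of these resonances, and it has two parts. First, we count them at \emph{every} remaining point, by counting nearly parallel vectors in a planar projection of $\Z^n$. This count is a relative of Solymosi's bound for multiplicative energy \cite{Sol}, and we prove it by the method of Eskin, Margulis and Mozes \cite{EMM}. It misses the required bound by an arbitrarily small power. Second, we gain a fixed power by enlarging the resonant sets, in the spirit of the contraction property of Beresnevich and Velani \cite{BV}. The order of non-degeneracy affects only the size of this gain, which is why the gap condition does not depend on the manifold.

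\section{From approximations to resonances}\label{s2}

We write $|\cdot|$ for the Euclidean norm of a vector and the Lebesgue measure of a set, and $e(t):=e^{2\pi it}$. If $B$ is a ball, $tB$ is the concentric ball with $t$ times its radius. Both theorems are local. It suffices to prove \eqref{law} with $\vv y=\vv f(x)$ for almost all $x$ near a point $x_0$ at which the smooth map $\vv f$ is non-degenerate, respectively doubly non-degenerate. We shall not need $\vv f$ to be an immersion.

In Theorem~\ref{t1} we may take $d=1$, by the following form of the fibering technique of Pyartli \cite{P} (see also \cite{Z}). Suppose that the derivatives of orders $1,\dots,l$ at $x_0$ span $\R^n$. Put $k_i:=(l+1)^d+(l+1)^{i-1}$ and $\vv p(t):=(t^{k_1},\dots,t^{k_d})$. For multi-indices $\nu$ of order at most $l$, the numbers $\sum\nu_ik_i$ are distinct and smaller than those arising from higher orders. Hence the vectors $\partial^\nu\vv f(x_0)/\nu!$ are among the Taylor coefficients of $\vv f(x_0+\vv p(t))$ at $t=0$. It follows that $t\mapsto\vv f(x+\vv p(t))$ is non-degenerate for all $(x,t)$ near $(x_0,0)$. The case $d=1$ and Fubini's theorem now show that, for almost every small $t$, the point $\vv f(x+\vv p(t))$ satisfies \eqref{law} for almost all $x$ in a fixed neighbourhood of $x_0$. This gives the claim.

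We are left with two cases, which we treat together:
\begin{itemize}
\item[(I)] $s:=1$, $d=1$, $n\ge2$, and $\vv f$ is non-degenerate at $x_0$;
\item[(II)] $s:=2$, $n\ge3$, and $\vv f$ is doubly non-degenerate at $x_0$.
\end{itemize}
In both cases
\begin{equation}\label{gap}
q_{m+1}-q_m\gg q_m^{1-\beta},\qquad\text{where }\ \beta:=s/4\,.
\end{equation}
In particular, an interval $[Q,2Q)$ contains $O(Q^\beta)$ of the $q_m$.

Let $B=B(x_0,r_0)$ be a sufficiently small ball, and then let $\ve>0$ be sufficiently small in terms of $\vv f$ and $B$. The letter $Q$, with or without decorations, denotes a sufficiently large power of $2$. Implied constants may depend on $\vv f$, $B$, $\ve$, the sequence $(q_m)$ and any fixed auxiliary smooth functions. We write $U\lesssim V$ if $U\ll Q^{C\ve}V$ with $C$ depending on $n$ only. A quantity is \emph{negligible} if it is $O_k(Q^{-k})$ for every $k$. Put
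\begin{equation}\label{Hrho}
H_Q:=Q^{\beta/n+3\ve}\le Q^{1/5},\qquad \rho_Q:=Q^{-1/4-4n\ve}\,.
\end{equation}
Note that $H_Q^{n/s}=Q^{1/4+3n\ve/s}$.

With a point $x$ we associate linear maps $T:\R^n\to\R^2$ of the form
\begin{equation}\label{T}
Th:=\begin{cases}
\big(f_h'(x),\,f_h''(x)\big)&\text{in case (I)},\\[0.5ex]
\big(v\cdot\nabla f_h(x),\,v'\cdot\nabla f_h(x)\big)&\text{in case (II)},
\end{cases}
\end{equation}
where $v,v'\in\R^d$ have norm at most $\frac12$. Thus $|Th|\le|\nabla f_h(x)|$ in case (II). Let $\cG_Q(\gamma)$ be the set of $x\in4B$ for which some such $T$ satisfies
\begin{equation}\label{regular}
|\nabla f_h(x)|\ge\gamma|h|^{1-n/s}\quad\text{and}\quad |Th|\ge\gamma|h|^{1-n/2}
\end{equation}
for all $h\in\Z^n$ with $0<|h|\le H_Q$. This set is closed in $4B$. We abbreviate
$$
\cG_Q:=\cG_Q(\tfrac12Q^{-\ve})\,.
$$
The next statement is proved in \S\ref{s3}.

\begin{proposition}\label{p:weights}
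There are $c_1=c_1(\ve)>0$ and smooth functions $w_Q:\R^d\to[0,1]$ with the following properties, where $\cW_Q:=B\cap\supp w_Q$.
\begin{itemize}
\item[{\rm(i)}] $|\{x\in B:w_Q(x)\ne1\}|\ll Q^{-c_1}$.
\item[{\rm(ii)}] The derivatives of $w_Q$ of order $k$ are $O_k(\rho_Q^{-k})$.
\item[{\rm(iii)}] $\cW_Q\subset\cG_Q$, and $|\cG_Q\cap B(x,r)|\gg r^d$ whenever $x\in\cW_Q$ and $0<r\le r_0$.
\end{itemize}
\end{proposition}

Fix a smooth $\phi:\R^d\to[0,1]$ that is supported in $B$ and equals $1$ on $\frac12B$. For $\xi\in\R^n$ and $L>0$ define the resonant set
$$
\cZ(\xi,L):=\{x\in6B:|\nabla f_\xi(x)|\le L\}\,.
$$

\begin{lemma}\label{l:phase}
Let $u$ be either $\phi w_Q$ or $\phi w_Qw_{Q'}$ with $Q'\le Q$, and let $I(\xi):=\int u(x)e(f_\xi(x))\,dx$.
\begin{itemize}
\item[{\rm(a)}] If $L\gg Q^\ve\max\{|\xi|^{1/2},\rho_Q^{-1}\}$, then $|I(\xi)|\le|\cW_Q\cap\cZ(\xi,L)|$ up to a negligible error.
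\item[{\rm(b)}] If $h\in\Z^n$, $0<|h|\le H_Q$ and $|r|\ge Q^{1/2}$, then $I(rh)$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta:\R^d\to[0,1]$ be smooth, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. The amplitude $u\,\zeta(\nabla f_\xi/L)$ contributes at most $|\cW_Q\cap\cZ(\xi,L)|$. On the support of the remaining amplitude we have $|\nabla f_\xi|\ge L/2$. Put $P:=\max\{\rho_Q^{-1},|\xi|/L\}$. The derivatives of order $k$ of the remaining amplitude are $O_k(P^k)$, and on its support those of the vector field $\nabla f_\xi/|\nabla f_\xi|^2$ are $O_k(P^k/L)$. Each integration by parts along this field therefore gains a factor $P/L\ll Q^{-\ve}$. This proves (a).

For (b) take $L:=\frac14Q^{-\ve}|r||h|^{1-n/s}$. By \eqref{regular}, the set $\cW_Q\cap\cZ(rh,L)$ is empty. Moreover, by \eqref{Hrho},
$$
L\rho_Q\gtrsim Q^{1/4}H_Q^{1-n/s}\gtrsim Q^{\beta/n},\qquad
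\frac{L^2}{|rh|}\gtrsim Q^{1/2}H_Q^{1-2n/s}\gtrsim Q^{\beta/n}\,.
$$
As $\ve$ is small, part (a) applies.
\end{proof}

The heart of the paper is the following bound for the total measure of the resonant sets.

\begin{theorem}\label{t3}
There is a constant $c\in(0,1)$, independent of $\ve$, with the following property. For $i=1,2$ let $S_i$ be a set of terms of $(q_m)$ lying in $[Q_i,2Q_i)$ and let $1\le H_i\le\frac12H_{Q_i}$. Put
$$
Q:=\max\{Q_1,Q_2\},\quad A:=\max\{Q_1H_1,Q_2H_2\},\quad L:=Q^\ve A^{1/2},
$$
and also $N_i:=H_i^n$ and $J:=\#S_1\,\#S_2$. Then
\begin{equation}\label{main}
\sum\big|\cW_Q\cap\cZ(qh-q'h',L)\big|\ \lesssim\ Q^{-c}\big((JN_1N_2)^{1/2}+J\big)\,,
\end{equation}
where the sum is over $q\in S_1$, $q'\in S_2$ and linearly independent $h,h'\in\Z^n$ with $|h|\le H_1$ and $|h'|\le H_2$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t1} and \ref{t2} modulo Proposition~\ref{p:weights} and Theorem~\ref{t3}]
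We may discard finitely many $m$. We may also assume that
\begin{equation}\label{psilow}
\psi(m)\ge\psi_0(m):=q_m^{-\beta/n-\ve}\,.
\end{equation}
Indeed, $\sum\psi_0(m)^n<\infty$ by \eqref{gap}. Once the convergence case is known for $\psi_0$, replacing $\psi$ by $\max\{\psi,\psi_0\}$ changes $\Psi$, and almost everywhere $R$, by a bounded amount.

Let $\chi\ge0$ be a smooth compactly supported function on $\R^n$. By Poisson summation,
$$
\chi_m(x):=\sum_{p\in\Z^n}\chi\Big(\frac{q_m\vv f(x)-\bm\theta_m-p}{\psi(m)}\Big)=\sum_{h\in\Z^n}\sigma_m(h)\,e(q_mf_h(x))\,,
$$
where $\sigma_m(0)=\psi(m)^n\int\chi$ and, for every $k$,
\begin{equation}\label{coeff}
|\sigma_m(h)|\ll_k\psi(m)^n\big(1+\psi(m)|h|\big)^{-k}\,.
\end{equation}
Attach to $m$ the pair $(Q,H)$ determined by $Q\le q_m<2Q$ and $H=2^jQ^\ve$, where $2^{j-1}<1/\psi(m)\le2^j$. By \eqref{psilow}, $H\le\frac12H_Q$. Define the real-valued function
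$$
F_m(x):=w_Q(x)\sum_{0<|h|\le H}\sigma_m(h)\,e(q_mf_h(x))\,.
$$
The terms with $|h|>H$ have negligible sum by \eqref{coeff}. By Proposition~\ref{p:weights}(i) and the Borel--Cantelli lemma, almost every $x\in B$ has $w_Q(x)=1$ for all large $Q$. For such $x$,
\begin{equation}\label{decomp}
\sum_{m\le X}\chi_m(x)=2^{-n}\Psi(X)\int\chi+\sum_{m\le X}F_m(x)+O_x(1)\,.
\end{equation}

\smallskip
\noindent\emph{The convergence case.} By Lemma~\ref{l:phase}(b), $\int\phi F_m$ is negligible. Hence $\int\phi w_Q\chi_m\ll\psi(m)^n$. If $\sum\psi(m)^n<\infty$, it follows that $\sum\chi_m(x)<\infty$ for almost all $x\in\frac12B$. It remains to choose $\chi\ge1$ on $[-1,1]^n$.

\smallskip
\noindent\emph{The divergence case.} We show that, when $\Psi=\Psi(X)\ge1$,
\begin{equation}\label{variance}
\int\phi\,\Big(\sum_{m\le X}F_m\Big)^2\ll\Psi^{2-c/2}\,.
\end{equation}
The left hand side is at most
\begin{equation}\label{expanded}
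2\sum_{m'\le m\le X}\ \sum_{h,h'}|\sigma_m(h)\sigma_{m'}(h')|\,\big|I(q_mh-q_{m'}h')\big|\,.
\end{equation}
Here $(Q,H)$ and $(Q',H')$ are attached to $m$ and $m'$, the inner sum is over $0<|h|\le H$ and $0<|h'|\le H'$, and $I$ has amplitude $\phi w_Qw_{Q'}$. For each $Q$ there are $Q^{O(1)}$ terms, so negligible errors contribute $O(1)$ in total.

Consider first the terms with $h,h'$ linearly independent. Sort the indices $m\le X$ into classes $S$ according to $(Q,H)$, and let $\Psi_S:=\sum_{m\in S}\psi(m)^n$. In such a class $|\sigma_m(h)|\lesssim H^{-n}$ and $\#S\ll H^n\Psi_S$. By Lemma~\ref{l:phase}(a) and Theorem~\ref{t3}, a pair of classes $S,S'$ contributes
$$
\ll Q^{-c/2}\big((\Psi_S\Psi_{S'})^{1/2}+\Psi_S\Psi_{S'}\big)\,,
$$
because $\ve$ is small in terms of $c$ and $n$. For given $Q$ there are $O((\log Q)^3)$ pairs of classes. The total is therefore
$$
\ll\Psi+\Psi\sum_{m\le X}m^{-c/2}\psi(m)^n\ll\Psi^{2-c/2}\,,
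$$
as one sees by splitting the last sum at $m=\Psi$.

In the remaining terms $h=ag$ and $h'=bg$, where $g\in\Z^n\setminus\{0\}$, $a\ne0$, $b\ge1$ and $\gcd(a,b)=1$. The frequency is $rg$ with $r:=aq_m-bq_{m'}$. By Lemma~\ref{l:phase}(b) we may suppose that $|r|<Q^{1/2}$. Then $1\le a\le b$ and $q_{m'}\ge Q/(2b)$. For given $m,a,b$, the number $q_{m'}$ lies in an interval of length $2Q^{1/2}/b$, in which the gaps of the sequence are $\gg(Q/b)^{1/2}$ by \eqref{gap}. So there are $O(1)$ choices for $m'$. For each of them, \eqref{coeff} gives
\begin{equation}\label{parallel}
\sum_{g\ne0}|\sigma_m(ag)\sigma_{m'}(bg)|\ll\psi(m)^n\,b^{-n}\,.
\end{equation}
If $n\ge3$, summing over $a\le b$ and over $m$ gives $O(\Psi)$.

Suppose that $n=2$, so that we are in case (I). If $r=0$ then $b=q_m/\gcd(q_m,q_{m'})$, and these terms contribute $O(\Psi)$ by \eqref{parallel} and \eqref{gcd}. Let $r\ne0$. By non-degeneracy and van der Corput's lemma \cite[Chapter~VIII]{St}, there is $l\ge2$ such that $\int\phi\,e(f_\xi)\ll|\xi|^{-1/l}$. Since $Q'\gg Q/H_Q\ge Q^{1/2}$, Proposition~\ref{p:weights}(i) now gives
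$$
|I(rg)|\ll|r|^{-1/l}+Q^{-c_1/2}\,.
$$
Fix $m$ and $b$. We have $r\equiv aq_m\pmod b$. Hence $r$ is a multiple of $\gcd(b,q_m)$, and each value of $r$ arises from at most $\gcd(b,q_m)$ pairs $(a,m')$. So at most $2t$ of the $O(b)$ pairs $(a,m')$ have $0<|r|\le t$, and the sum of $|r|^{-1/l}$ over these pairs is $O(b^{1-1/l})$. By \eqref{parallel}, the contribution of $m$ is
$$
\ll\psi(m)^2\sum_{b\le H_Q}\big(b^{-1-1/l}+b^{-1}Q^{-c_1/2}\big)\ll\psi(m)^2\,.
$$
This accounts for all of \eqref{expanded} and proves \eqref{variance}.

Let $X_j$ be the least $X$ with $\Psi(X)\ge j^{4/c}$. By \eqref{variance}, the series
$$
\sum_j\Psi(X_j)^{-2}\Big(\sum_{m\le X_j}F_m\Big)^2
$$
converges almost everywhere on $\frac12B$. By \eqref{decomp}, for almost all $x\in\frac12B$,
$$
\frac1{\Psi(X)}\sum_{m\le X}\chi_m(x)\longrightarrow2^{-n}\int\chi
$$
along $X=X_j$. Since $\chi_m\ge0$ and $\Psi(X_{j+1})/\Psi(X_j)\to1$, the same holds along all $X$. Approximating the indicator function of $(-1,1)^n$ from above and below by countably many functions $\chi$ gives \eqref{law}.
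\end{proof}

\section{Quantitative non-divergence}\label{s3}

A continuous function $F$ on an open set $U\subset\R^k$ is \emph{$(C,\alpha)$-good} if
$$
\big|\{z\in\Omega:|F(z)|<\delta\sup\nolimits_\Omega|F|\}\big|\le C\delta^\alpha|\Omega|
$$
for all balls $\Omega\subset U$ and all $\delta>0$. Polynomials are $(C,\alpha)$-good with constants depending only on $k$ and the degree \cite[Lemma~3.2]{BKM}. For a discrete subgroup $\Gamma$ of a Euclidean space, $\covol\Gamma$ denotes its covolume in its linear span. We use \cite[Theorem~5.2]{KM} in the following form. The change from supremum norms to Euclidean norms only affects the constant.

\begin{theoremKM}
Let $\Omega\subset\R^k$ be a ball, let $z\mapsto g_z$ be a continuous map from $3^n\Omega$ to $\mathrm{GL}_n(\R)$ and let $0<\varrho\le1/n$. Suppose that, for every non-zero subgroup $\Gamma\subset\Z^n$, the function $z\mapsto\covol(g_z\Gamma)$ is $(C,\alpha)$-good on $3^n\Omega$ and has supremum at least $\varrho$ on $\Omega$. Then, for all $\delta>0$,
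$$
\big|\{z\in\Omega:|g_zh|<\delta\text{ for some }h\in\Z^n\setminus\{0\}\}\big|\ll_{n,k,C,\alpha}(\delta/\varrho)^\alpha|\Omega|\,.
$$
\end{theoremKM}

\begin{lemma}\label{l:qnd}
Let $1\le j\le n$ and let $T_z:\R^n\to\R^j$ be linear maps depending smoothly on $z$ near $z_0\in\R^k$. Suppose that, for every subspace $W\subset\R^n$ of dimension $r\ge1$, some minor of $T_z|_W$ of order $\lceil jr/n\rceil$ is not flat at $z_0$. Then there is a ball $\Omega_0$ centred at $z_0$ such that, for each $\ve\in(0,1)$ and some $c_1=c_1(\ve)>0$, the set of $z\in\Omega_0$ for which
\begin{equation}\label{small}
|T_zh|<Q^{-\ve}|h|^{1-n/j}\quad\text{for some }h\in\Z^n\text{ with }0<|h|\le Q
\end{equation}
has measure $O(Q^{-c_1})$.
\end{lemma}

\begin{proof}
Compute minors in orthonormal bases of $W$. The set of orthonormal frames is compact. Hence there are $l\ge1$ and a ball $\Omega_0$ such that, uniformly in $W$ and $z\in\Omega_0$, some minor of the stated order has a derivative of order at most $l$ that is $\gg1$ in absolute value at $z$.

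Cover $\Omega_0$ by balls $\Omega$ of radius $Q^{-\ve/(2nl)}$, centred in $\Omega_0$ and of bounded total measure. Fix one of them. Let $\widetilde T_z$ be the Taylor polynomial of $T_z$ at its centre. We take the degree to be at least $l$, and so large in terms of $\ve$ that $T_z-\widetilde T_z$ has norm at most $Q^{-n-1}$ on $\Omega$. For a power of two $H$ with $1\le H\le2Q^2$, let $g_z$ be the positive definite symmetric matrix satisfying
$$
|g_zy|^2=H^{-2}|y|^2+H^{2n/j-2}|\widetilde T_zy|^2\qquad(y\in\R^n).
$$
If \eqref{small} holds at $z\in\Omega$ and we choose $H\asymp|h|Q^{\ve j/n}$, then $|g_zh|\ll Q^{-\ve/n}$.

Let $\Gamma\subset\Z^n$ have rank $r$ and span $W$. The square of $\covol(g_z\Gamma)$ is a Gram determinant, and so is a polynomial in $z$ of bounded degree. Thus $\covol(g_z\Gamma)$ is $(C,\alpha')$-good with constants independent of $Q$, $H$, $\Omega$ and $\Gamma$. Let $t_1\ge\dots\ge t_r\ge0$ be the singular values of $\widetilde T_z|_W$ and let $i:=\lceil jr/n\rceil$. Since $\covol\Gamma\ge1$,
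$$
\covol(g_z\Gamma)\ge H^{-r}\prod_{\nu=1}^r\big(1+H^{2n/j}t_\nu^2\big)^{1/2}\ge t_1\cdots t_i\,.
$$
The right hand side dominates every minor of $\widetilde T_z|_W$ of order $i$. These minors are polynomials of bounded degree, and one of them has a derivative of order at most $l$ that is $\gg1$ at the centre of $\Omega$. So the supremum of $\covol(g_z\Gamma)$ on $\Omega$ is $\gg Q^{-\ve/(2n)}$.

By Theorem~KM, each $H$ accounts for a set of measure $O(Q^{-\ve\alpha'/(2n)}|\Omega|)$. Summing over $\Omega$ and the $O(\log Q)$ values of $H$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:weights}]
Put $E:=4B\setminus\cG_Q(Q^{-\ve})$. We claim that $|E|\ll Q^{-c_1}$ if $B$ is small enough, independently of $\ve$.

In case (I), apply Lemma~\ref{l:qnd} with $z=x$, first to $h\mapsto f_h'(x)$ and then to the map \eqref{T}. The minors of order one are supplied by non-degeneracy. A minor of order two is needed only when $\dim W\ge2$. For linearly independent $a,b\in W$ the Taylor series of $f_a'$ and $f_b'$ are linearly independent, so their Wronskian $f_a'f_b''-f_a''f_b'$ is not flat.

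In case (II), apply Lemma~\ref{l:qnd} to \eqref{T} with $z=(x,v,v')$ and $z_0=(x_0,0,0)$. The minors include $df_a(v)$ and $(df_a\wedge df_b)(v,v')$, and order two is needed exactly when $\dim W>n/2$. So the hypothesis of the lemma holds by double non-degeneracy. The second inequality in \eqref{regular} implies the first, and the claim follows from Fubini's theorem.

Let $G$ be the set of $x\in B\setminus E$ such that $E$ occupies at most half of each ball centred at $x$. By the Hardy--Littlewood maximal inequality, $|B\setminus G|\ll Q^{-c_1}$. Let $w_Q$ be the convolution of the indicator function of the $\rho_Q$-neighbourhood of $G$ with a standard mollifier of radius $\rho_Q$. Then (i) and (ii) hold.

Each $x\in\cW_Q$ is within $3\rho_Q$ of some $x_1\in G$. Moving $x_1$ by at most $9\rho_Q$, with $v,v'$ fixed, changes $\nabla f_h$ and $Th$ by $O(\rho_Q|h|)$. For $|h|\le H_Q$ this is $O(Q^{-n\ve}|h|^{1-n/s})$ by \eqref{Hrho}. Hence $B(x,6\rho_Q)\subset\cG_Q$. If $6\rho_Q<r\le r_0$, then $B(x,r)$ contains $B(x_1,r/2)$, and at least half of the latter ball lies in $4B\setminus E\subset\cG_Q$. This proves (iii).
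\end{proof}

\section{Resonant sets and $(C,\alpha)$-good functions}\label{s4}

By \cite[Corollary~3.5]{BKM}, if $\vv f$ is non-degenerate at $x_0$, then the functions $|\nabla f_\xi|$, $\xi\in\R^n$, are $(C,\alpha)$-good on a common neighbourhood of $x_0$, with common constants $C>0$ and $\alpha\in(0,1]$. We take $B$ so small that this neighbourhood contains the closure of $6B$ and $\vv f$ is non-degenerate throughout $6B$. From now on $\alpha$ denotes this exponent, which does not depend on $\ve$. By compactness there is $c_0>0$ such that
\begin{equation}\label{sup}
\sup_{B(x,r_0)}|\nabla f_\xi|>c_0|\xi|\qquad(x\in B,\ \xi\ne0).
\end{equation}

\begin{lemma}\label{l:inflate}
Let $L>0$, $K\ge2$ and $KL\le c_0|\xi|$.
\begin{itemize}
\item[{\rm(a)}] We have $|\cW_Q\cap\cZ(\xi,L)|\ll K^{-\alpha}|\cG_Q\cap\cZ(\xi,KL)|$.
\item[{\rm(b)}] In case {\rm(I)}, suppose that $|\xi|\le4A$ and put $M:=(A/(KL))^{1/2}$. Then
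$$
|\cW_Q\cap\cZ(\xi,L)|\ll K^{-\alpha}\sum_\tau\tau^{-2}|\cG_Q\cap\cZ_\tau|\,,
$$
where $\tau$ runs over powers of two with $1\le\tau\ll M$, and $\cZ_\tau$ is the set of $x$ at which
\begin{equation}\label{Ztau}
|T\xi|\le\tau A/M\quad\text{and}\quad|f_\xi'(x)|\le\tau^2A/M^2\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $x\in\cW_Q\cap\cZ(\xi,L)$ let $B_x$ be the largest open ball centred at $x$ and contained in $\cZ(\xi,KL)$. Its radius is at most $r_0$ by \eqref{sup}, and the supremum of $|\nabla f_\xi|$ on $5B_x$ is at least $KL$. By goodness and Proposition~\ref{p:weights}(iii),
$$
|5B_x\cap\cZ(\xi,L)|\ll K^{-\alpha}|B_x|\ll K^{-\alpha}|B_x\cap\cG_Q|\,.
$$
Vitali's covering lemma provides disjoint balls $B_x$ such that the balls $5B_x$ cover $\cW_Q\cap\cZ(\xi,L)$. Summing over them gives (a).

(b) Write $F:=f_\xi$ and $D:=A/M$, so that $KL=D/M$ and $M\gg1$. On $6B$ we have $|F''|,|F'''|\ll A$. We split $\cW_Q\cap\cZ(\xi,L)$ according to the size of $F''$.

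Suppose that $|F''(x)|\le D$, and let $B_x$ be as above. Then $|F''|\ll D$ on $B_x$. If the radius of $B_x$ is at most $1/M$, this follows from the bound for $F'''$. Otherwise each point of $B_x$ lies in a subinterval of length $1/M$. By the mean value theorem $|F''|\le2KLM=2D$ somewhere in that subinterval, and we again use the bound for $F'''$. Hence $B_x\subset\cZ_\tau$ for some fixed $\tau\ll1$, and the argument of (a) applies to these points.

Now suppose that $tD<|F''(x)|\le2tD$, where $t$ is a power of two and $1\le t\ll M$. Let $I_x$ be the interval centred at $x$ whose radius is a small constant times $t/M$. Then this radius is at most $r_0$, and $|F''|\asymp tD$ on $5I_x$. Therefore
$$
|5I_x\cap\cZ(\xi,L)|\ll\frac{L}{tD}=\frac1{KtM}\ll\frac{|I_x\cap\cG_Q|}{Kt^2}\,.
$$
Also $|F'|\ll L+t^2D/M\ll t^2A/M^2$ on $I_x$. Thus $I_x\subset\cZ_\tau$ with $\tau$ a fixed multiple of $t$. Applying Vitali's lemma for each $t$ completes the proof.
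\end{proof}

\section{Nearly parallel lattice vectors}\label{s5}

In this section implied constants depend only on $n$ and $\ve$. Let $H\ge1$ and $\gamma>0$. We consider linear maps $T:\R^n\to\R^j$, $j\in\{1,2\}$, such that
\begin{equation}\label{dio}
|Th|\ge\gamma|h|^{1-n/j}\qquad(h\in\Z^n,\ 0<|h|\le2H).
\end{equation}
For $\lambda>0$ put
$$
\cA:=\{h\in\Z^n:0<|h|\le H,\ |Th|\le\lambda H\},\qquad V:=(\lambda/\gamma)^jH^n\,.
$$

\begin{lemma}\label{l:strip}
For every $y\in\R^j$ there are $O(1+V)$ vectors $h\in\Z^n$ with $|h|\le H$ and $|Th-y|\le\lambda H$. Moreover, $\cA$ is empty if $V<1$, and so $\#\cA\ll V$ in all cases.
\end{lemma}

\begin{proof}
Consider the norm $\max\{|h|/H,|Th|/(\lambda H)\}$ on $\R^n$. If a non-zero integer vector has norm $t\le2$, then \eqref{dio} gives $t\lambda H\ge\gamma(tH)^{1-n/j}$. That is, $t\ge V^{-1/n}$. This shows that $\cA$ is empty if $V<1$. The vectors in the first assertion form a set of diameter at most $2$ in this norm, so they are $V^{-1/n}$-separated. A comparison of volumes bounds their number.
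\end{proof}

Let $\mathrm{SL}_2(\R)$ act on $\R^2\times\R^n$ through the first factor, and put
$$
g(t,\omega):=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&\omega\\0&1\end{pmatrix}.
$$
For a discrete subgroup $\Lambda\subset\R^2\times\R^n$ of rank $n$, let $\nu_i(\Lambda)$ be the maximum of $(\covol\Gamma)^{-1}$ over subgroups $\Gamma\subset\Lambda$ of rank $i$. We set $\nu_0:=1$ and $\nu:=\max_i\nu_i$. By Minkowski's second theorem, the number of points of $\Lambda$ in a ball of fixed radius about the origin is $\asymp\nu(\Lambda)$. The proof of the next lemma follows \cite[\S5]{EMM}.

\begin{lemma}\label{l:emm}
For all $t\ge1$ and all $\Lambda$ as above,
$$
\int_{-1/2}^{1/2}\nu\big(g(t,\omega)\Lambda\big)^2\,d\omega\ll t^\ve\,\nu(\Lambda)^2\,.
$$
\end{lemma}

\begin{proof}
For non-zero $(y_1,y_2)\in\R^2$ and $t\ge1$, the integral
$$
\int_{-1}^1\frac{d\omega}{t^2(y_1+\omega y_2)^2+t^{-2}y_2^2}
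$$
is at most $\pi/y_2^2$. It is also at most $8/y_1^2$ when $|y_1|\ge2|y_2|$. Each exterior power of $\R^2\times\R^n$ is an orthogonal sum of copies of the trivial and the standard representation. Hence there is $C_0\ge1$, depending only on $n$, such that
\begin{equation}\label{onestep}
\frac12\int_{-1}^1\covol\big(g(t,\omega)\Gamma\big)^{-2}d\omega\le C_0(\covol\Gamma)^{-2}
\end{equation}
for all discrete subgroups $\Gamma$ and all $t\ge1$. Also, for $|\omega|\le1$ the map $g(t,\omega)$ reduces covolumes by a factor of at most $2t$.

Let $\Gamma$ attain $\nu_i(\Lambda)$, and let $\Gamma'$ be any other primitive subgroup of $\Lambda$ of rank $i$. Then $\Gamma\cap\Gamma'$ and $\Gamma+\Gamma'$ have ranks $i-k$ and $i+k$ for some $k\ge1$. By \cite[Lemma~5.6]{EMM},
$$
(\covol\Gamma')^2\ge\covol\Gamma\,\covol\Gamma'\ge\covol(\Gamma\cap\Gamma')\covol(\Gamma+\Gamma')\,.
$$
Consequently, for $|\omega|\le1$,
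\begin{equation}\label{system}
\nu_i\big(g(t,\omega)\Lambda\big)^2\le\covol\big(g(t,\omega)\Gamma\big)^{-2}+4t^2\max_{k\ge1}\nu_{i-k}(\Lambda)\nu_{i+k}(\Lambda)\,,
\end{equation}
where the last term is absent for $i=0$ and $i=n$.

Fix $t_0\ge2$ with $t_0^\ve\ge2C_0$. Put $\delta:=(4nt_0^2)^{-1}$ and $\Phi:=\sum_{i=0}^n\delta^{i(n-i)}\nu_i^2$, so that $\Phi\asymp\nu^2$. We have $\delta^{i(n-i)}\nu_{i-k}\nu_{i+k}\le\delta^{k^2}\Phi$. So \eqref{onestep} and \eqref{system} give
$$
\frac12\int_{-1}^1\Phi\big(g(t_0,\omega)\Lambda\big)\,d\omega\le(C_0+1)\Phi(\Lambda)\le t_0^\ve\,\Phi(\Lambda)\,.
$$
We iterate this inequality, using the identity
$$
g(t_0,\omega_k)\cdots g(t_0,\omega_1)=g\big(t_0^k,\ \omega_1+t_0^{-2}\omega_2+\dots+t_0^{2-2k}\omega_k\big)\,.
$$
When the $\omega_i$ are independent and uniform on $[-1,1]$, the second argument on the right has density $\frac12$ on $[-\frac12,\frac12]$. This proves the lemma for $t=t_0^k$. The general case follows because a bounded element of $\mathrm{SL}_2(\R)$ changes $\nu$ by a bounded factor.
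\end{proof}

\begin{proposition}\label{p:parallel}
Let $j=2$ and $\eta>0$. The number $\mathcal E$ of pairs $(h,h')\in\cA\times\cA$ for which the lines spanned by $Th$ and $Th'$ make an angle at most $\eta$ satisfies
$$
\mathcal E\ll V^{1+\ve}(1+\eta V)\,.
$$
\end{proposition}

\begin{proof}
If $V\le100$ or $\eta\ge1/100$, this follows from Lemma~\ref{l:strip}. Since $\mathcal E$ is non-decreasing in $\eta$, we may assume that $1/V\le\eta\le1/100$. Split the pairs into boundedly many families according to direction. For each family we may compose $T$ with a rotation so that all the lines have the form $y_1+\omega y_2=0$ with $|\omega|\le\frac14$. Let
$$
\Lambda:=\Big\{\Big(\frac{Th}{\eta^{1/2}\lambda H},\frac hH\Big):h\in\Z^n\Big\}\,.
$$
Lemma~\ref{l:strip}, with $\eta^{1/2}\lambda$ in place of $\lambda$, gives $\nu(\Lambda)\ll1+\eta V\ll\eta V$.

For each pair in the family there is an interval in $[-\frac12,\frac12]$ of length $\eta$ such that, for all $\omega$ in it, the two corresponding points of $g(\eta^{-1/2},\omega)\Lambda$ have norm $O(1)$. By Lemma~\ref{l:emm}, the number of pairs in the family is
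$$
\ll\frac1\eta\int_{-1/2}^{1/2}\nu\big(g(\eta^{-1/2},\omega)\Lambda\big)^2d\omega\ll\eta^{-1-\ve}(\eta V)^2\le\eta V^{2+\ve}\,.
$$
This is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s6}

Let $\Sigma$ denote the left hand side of \eqref{main} and put $A_i:=Q_iH_i$. By symmetry we may assume that $A=A_1\ge A_2$. By \eqref{Hrho},
\begin{equation}\label{sizes}
Q\le A\le Q^{6/5}\qquad\text{and}\qquad N_i\lesssim Q_i^\beta\,.
\end{equation}
A \emph{quadruple} will mean $(q,q',h,h')$ as in the sum \eqref{main}, and $\xi:=qh-q'h'$ is its frequency. Clearly $|\xi|\le4A$. Since $|h\wedge h'|\ge1$, taking the wedge product of $\xi$ with $h'$ and with $h$ shows that $|\xi|\ge Q/H_Q\ge Q^{4/5}$. As $L\le Q^{3/5+\ve}$, Lemma~\ref{l:inflate} is applicable for any $K$ with $2\le K\le Q^{1/10}$.

For each $x\in\cG_Q$ we fix a map $T$ satisfying \eqref{regular}. The results of \S\ref{s5} then apply, with $\gamma=\frac12Q^{-\ve}$ and $H=H_1$ or $H_2$, to $T$ and, in case (I), to the map $h\mapsto f_h'(x)$. Put
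$$
H_0:=\min\{H_1,H_2\},\qquad\kappa:=\frac{\alpha}{100n},\qquad c:=\frac{\alpha\kappa}2\,.
$$

\subsection{The range $H_0\le Q^\kappa$}

Take $K:=Q^{1/10}$. Fix $x\in\cG_Q$, $q$ and $q'$. We claim that there are $\lesssim Q^{n\kappa}$ pairs $(h,h')$ with $|\nabla f_\xi(x)|\le KL$.

If $H_2\le Q^\kappa$, there are $O(Q^{n\kappa})$ choices for $h'$. For each of them, Lemma~\ref{l:strip} with $j=s$ and \eqref{sizes} bound the number of choices for $h$ by
$$
\lesssim1+N_1(KL/A)^s\lesssim1+(KQ^{-1/4})^s\ll1\,.
$$
Otherwise $H_1\le Q^\kappa$, and there are $O(Q^{n\kappa})$ choices for $h$. By \eqref{regular},
$$
q|\nabla f_h(x)|\ge\tfrac12AQ^{-n\kappa-\ve}\ge2KL\,.
$$
So there are no solutions unless $A_2\gtrsim AQ^{-n\kappa}$. In that event the number of choices for $h'$ is
$$
\lesssim1+N_2(KL/A_2)^s\lesssim1+(KQ^{n\kappa-1/4})^s\ll1\,.
$$
This proves the claim. We apply Lemma~\ref{l:inflate}(a) to each quadruple and integrate the claim over $x\in\cG_Q$. The result is
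$$
\Sigma\lesssim K^{-\alpha}Q^{n\kappa}J\le Q^{-c}J\,.
$$

\subsection{The range $H_0>Q^\kappa$}

Take $K:=H_0^{1/2}Q^{-\ve}$ and $M:=(A/H_0)^\beta$. Then $KL=(H_0A)^{1/2}$. This equals $A/M^2$ in case (I), in agreement with Lemma~\ref{l:inflate}(b), and it equals $A/M$ in case (II). Since $Q_i\le A_i/H_0$,
\begin{equation}\label{M}
N_i\lesssim Q_i^\beta\le M(A_i/A)^\beta\le M\,.
\end{equation}
We shall prove the following for every $x\in\cG_Q$.
\begin{itemize}
\item[(A)] In case (I), for $1\le\tau\ll M$, there are $\lesssim\tau^2(JN_1N_2)^{1/2}$ quadruples satisfying \eqref{Ztau}.
\item[(B)] In case (II), there are $\lesssim(JN_1N_2)^{1/2}$ quadruples with $|T\xi|\le A/M$.
\end{itemize}
Granting these, we use Lemma~\ref{l:inflate}(b) in case (I). In case (II) we use Lemma~\ref{l:inflate}(a) and the inequality $|T\xi|\le|\nabla f_\xi(x)|$. There are $O(\log Q)$ values of $\tau$, so integration over $\cG_Q$ gives
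$$
\Sigma\lesssim K^{-\alpha}(JN_1N_2)^{1/2}\lesssim Q^{-c}(JN_1N_2)^{1/2}\,,
$$
as required. It remains to prove (A) and (B).

We begin with the denominators. Let $\omega>0$ and $0<\eta\le\frac12$, and consider the pairs $(q,q')\in S_1\times S_2$ with $|\omega q'/q-1|\le\eta$. By \eqref{gap}, each $q$ occurs in $O(1+\eta Q_2^\beta)$ of them, and each $q'$ in $O(1+\eta Q_1^\beta)$. Taking the geometric mean of the two resulting bounds, the number of pairs is
\begin{equation}\label{ratios}
\ll\big(J\,(1+\eta Q_1^\beta)(1+\eta Q_2^\beta)\big)^{1/2}\,.
\end{equation}
With $\eta=1$, the expression \eqref{ratios} bounds the number of all pairs in $S_1\times S_2$.

Next we count the vectors. Let $D:=\tau A/M$, where $\tau=1$ in case (II), and consider the quadruples with $|T\xi|\le D$. Sort them into $O(\log Q)$ classes by the condition
$$
Y\le\max\{q|Th|,D\}<2Y,\qquad Y\in\{D,2D,4D,\dots\},\quad Y\ll A\,.
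$$
Fix a class and put
$$
\eta:=D/Y,\qquad\lambda:=Y/A\ll1,\qquad\mu:=\min\{1,Y/A_2\}\,.
$$
Note that
\begin{equation}\label{etaM}
\eta M=\tau/\lambda\,.
\end{equation}
In this class $|Th|\ll\lambda H_1$ and $|Th'|\ll\mu H_2$, and the lines spanned by $Th$ and $Th'$ make an angle $O(\eta)$. Let $\Pi$ be the number of pairs $(h,h')$ that occur. Divide the set of directions into arcs of length comparable to $\eta$. The Cauchy--Schwarz inequality and Proposition~\ref{p:parallel} give
$$
\Pi^2\lesssim\lambda^2N_1(1+\eta\lambda^2N_1)\cdot\mu^2N_2(1+\eta\mu^2N_2)\,.
$$
By \eqref{M} and \eqref{etaM}, $1+\eta\lambda^2N_1\lesssim\tau$. Hence
\begin{equation}\label{Pi}
\Pi^2\lesssim\tau\lambda^2\mu^2\,(1+\eta Q_2^\beta)\,N_1N_2\,.
\end{equation}

\smallskip
\noindent\emph{Proof of} (B). Here $\tau=1$ and $\beta=\frac12$. If $Y\ge2D$, then each quadruple in the class has $|\omega q'/q-1|\le\eta$ with $\omega=|Th'|/|Th|$. If $Y=D$, then $\eta=1$. In either event \eqref{ratios} bounds the number of pairs $(q,q')$ belonging to a given $(h,h')$. By \eqref{M} and \eqref{etaM},
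$$
1+\eta Q_1^\beta\ll\frac1\lambda\qquad\text{and}\qquad
\eta^2Q_2^{2\beta}\le\frac{A_2}{\lambda^2A}=\frac{A_2}{\lambda Y}\le\frac1{\lambda\mu}\,.
$$
So, by \eqref{ratios} and \eqref{Pi}, the square of the number of quadruples in the class is
$$
\lesssim JN_1N_2\cdot\lambda\mu^2(1+\eta Q_2^\beta)^2\ll JN_1N_2\,.
$$
Summing over the classes proves (B).

\smallskip
\noindent\emph{Proof of} (A). By \eqref{M} and \eqref{etaM}, $1+\eta Q_2^\beta\ll\tau/\lambda$. Summing the bound from \eqref{Pi} over the classes, we find that the number of pairs $(h,h')$ occurring in quadruples that satisfy \eqref{Ztau} is
\begin{equation}\label{pairs1}
\lesssim\tau(N_1N_2)^{1/2}\,.
\end{equation}
We now use the second inequality in \eqref{Ztau}. Put $D':=\tau^2A/M^2$ and sort the quadruples afresh into $O(\log Q)$ classes by the condition
$$
Y'\le\max\{q|f_h'(x)|,D'\}<2Y',\qquad Y'\in\{D',2D',4D',\dots\}\,.
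$$
In such a class $|f_h'(x)|\le2(Y'/A)H_1$. By Lemma~\ref{l:strip} with $j=1$, the number of pairs $(h,h')$ that occur is also
\begin{equation}\label{pairs2}
\lesssim\frac{Y'}A\,N_1N_2\,.
\end{equation}
For each such pair we apply \eqref{ratios} with $\eta=D'/Y'$, taking $\omega=|f_{h'}'(x)/f_h'(x)|$ when $Y'\ge2D'$. It shows that there are
$$
\ll J^{1/2}\Big(1+\frac{MD'}{Y'}\Big)
$$
choices for $(q,q')$. Multiply the first term by \eqref{pairs1} and the second by \eqref{pairs2}. The number of quadruples in the class is then
$$
\lesssim J^{1/2}\Big(\tau(N_1N_2)^{1/2}+\frac{\tau^2N_1N_2}{M}\Big)\lesssim\tau^2(JN_1N_2)^{1/2}\,,
$$
where the last step uses \eqref{M}. Summing over the classes proves (A), and the proof of Theorem~\ref{t3} is complete. \qed

\end{document}
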